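# Short proofs that Reeb orbits force topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Pirnapasov proved that exponential growth of contact homology in the complement of a transverse link forces topological entropy. They deduced that entropy-forcing knots exist. We give shorter proofs of all three of their main theorems, with the same hypotheses and constants. Their two structural theorems follow from one argument, in which a level-set estimate replaces the analysis of neck-stretching limits and the pigeonhole principle replaces Yomdin's theorem. Their existence theorem is proved independently, without holomorphic curves.

## 1. Results

Let $(Y,\xi)$ be a closed cooriented contact 3-manifold. For a contact form $\lambda$, write $R_\lambda$ for its Reeb field and $h(\lambda)$ for the topological entropy of its Reeb flow. We say that $\lambda$ *realizes* a transverse link $L$ if $R_\lambda$ is tangent to $L$. Put $M=Y\setminus L$.

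Following [AP], $L$ *forces topological entropy* if $\xi$ admits a Reeb flow of zero entropy, but $h(\lambda)>0$ for every $\lambda$ realizing $L$. The first condition plays no role in the proofs.

### The setting of [AP]

We treat two cases together.

* **Chord case.** Fix disjoint Legendrian knots $\Lambda,\Lambda'\subset M$. A *trajectory* is a Reeb chord from $\Lambda$ to $\Lambda'$. A *class* is a homotopy class of paths in $M$ from $\Lambda$ to $\Lambda'$.
* **Orbit case.** A *trajectory* is a closed Reeb orbit. A *class* is a free homotopy class of loops in $M$.

Closed orbits include multiple covers, as in [Mo] and [AP, §8]. Fix a form $\lambda_0$ realizing $L$ and satisfying the following condition.

**(H)** No closed Reeb orbit of $\lambda_0$, in $L$ or not, bounds a disc with interior in $M$. In the chord case, moreover, no Reeb chord from $\Lambda$ to itself is trivial in $\pi_1(M,\Lambda)$, and likewise for $\Lambda'$.

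In [AP] this is called "adapted" in the chord case and "hypertight in the complement of $L$" in the orbit case.

Let $\Omega(T)$ be the set of classes $\rho$ with these properties:

1. The $\lambda_0$-trajectories in $\rho$ are nondegenerate, embedded, and of action at most $T$.
2. In the orbit case, no homotopy through loops in $M$ leads from $\rho$ to a closed orbit in $L$.
3. $H(C_\rho,d)\neq0$.

Here $C_\rho$ is the $\mathbb Z/2$-vector space spanned by the finitely many $\lambda_0$-trajectories in $\rho$. The differential $d$ counts index-one holomorphic strips or cylinders in $\mathbb R\times M$ modulo translation, for a regular cylindrical almost complex structure $J_0$. The *exponential homotopical growth rate* is
$$a=\limsup_{T\to\infty}\frac1T\log\#\Omega(T).$$

**Theorem A** ([AP, Theorems 1.4 and 1.5]). *Let $\lambda=f\lambda_0$ realize $L$. In either case, every $\rho\in\Omega(T)$ contains a $\lambda$-trajectory of action at most $T\max f$, and*
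$$h(\lambda)\ge \frac{a}{\max f}.$$

**Theorem B** ([AP, Theorem 1.6]). *Every closed contact 3-manifold contains a transverse knot $B$ such that $h(\lambda)>0$ for every contact form $\lambda$ realizing $B$.*

No nondegeneracy is assumed for $\lambda$.

### Previous proofs

The simplest proofs I know are the original ones. Later work such as [Me] builds on them.

* The chord case of Theorem A is proved in [AP, §§4–6]. The proof constructs chain maps and chain homotopies, stretches the neck along a nondegenerate perturbation of $\lambda$, and analyses the limiting buildings. It then makes the chord count uniform over a generic family of Legendrians, deduces length growth as in [A2], and applies Yomdin's theorem.
* The orbit case quotes Momin's forcing theorem [Mo], itself proved by neck stretching. It combines this with a blow-up of $L$ and the variational principle for entropy.
* Theorem B is deduced from Theorem A, using open books and the counts of orbits or chords in pseudo-Anosov mapping tori from [A1, A2].

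### What is new

**For Theorem A**, we never take a limit of holomorphic curves along $\lambda$. One level set of one curve is already an approximate $\lambda$-trajectory in the right class (Lemma 3). The resulting chords lie in different homotopy classes, so they give entropy directly (Lemma 1). This removes the buildings with ends on $\lambda$, the perturbation of $\lambda$, the family of Legendrians, Yomdin's theorem, Momin's theorem and the variational principle.

The hypothesis of Theorem A is defined by holomorphic curves, so we still use their standard foundations: transversality, compactness, gluing and positivity of intersections. These are also needed to define $H(C_\rho,d)$. We apply them to a single one-parameter moduli problem (Lemma 2).

**For Theorem B**, we embed a cover of the binding complement in the jet space $J^1S^1$. There, a finite-dimensional minimax and the intermediate value theorem produce the chords. The proof consists of §§2 and 4 and uses no Floer theory.

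No result of [AP] is used.

## 2. Homotopy classes give entropy

**Lemma 1.** *Let $\phi$ be a smooth flow on $Y$ preserving a link $L$, and let $\Lambda,\Lambda'\subset M$ be knots, possibly equal. Let $N(T)$ count either the classes of paths in $M$ from $\Lambda$ to $\Lambda'$, or the classes of loops in $M$, that contain an orbit segment of duration at most $T$. Then*
$$\limsup_{T\to\infty}\frac1T\log N(T)\le h_{\rm top}(\phi).$$

For loops this appears in [AP, §§3, 7], where the pigeonhole step is credited to Abbondandolo. The point here is that it works for chords too.

*Proof.* Replace each point of $L$ by its circle of normal directions. This gives a compact manifold $\overline M$ with interior $M$ and a projection $\pi:\overline M\to Y$. The flow lifts to a flow $\bar\phi$, which acts on the boundary by the linearized flow.

Bowen's inequality for factor maps of compact metric spaces [Bo, Theorem 17] states that
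$$h_{\rm top}(\bar\phi^1)\le h_{\rm top}(\phi^1)+\sup_y h_{\rm top}(\bar\phi^1,\pi^{-1}(y)).$$
The last term is zero. Indeed, every circle fibre can be cut by $k(\varepsilon)$ points into arcs of diameter less than $\varepsilon$, and $\bar\phi^1$ maps fibres homeomorphically to fibres. Pulling back the cut points divides a fibre into at most $nk(\varepsilon)$ arcs that remain $\varepsilon$-small for $n$ iterates. Hence $h_{\rm top}(\bar\phi)\le h_{\rm top}(\phi)$.

Choose one segment in each of the $N(T)$ classes. By compactness of $\overline M$, there is an $\varepsilon>0$, independent of $T$, with the following property. If two chosen segments have durations within $\varepsilon$, and their orbits stay $\varepsilon$-close during $[0,T]$, then they are homotopic in $\overline M$, hence in $M$.

At least $N(T)/(1+T/\varepsilon)$ of the segments have durations within $\varepsilon$ of one another. Their initial points are therefore $(T,\varepsilon)$-separated for $\bar\phi$. ∎

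## 3. Proof of Theorem A

Let $W\subset T^*Y$ be the symplectization, with Liouville form $\Theta$ and $\omega=d\Theta$. Define functions $r_0,r:W\to(0,\infty)$ by
$$\Theta=r_0\lambda_0=r\lambda,\qquad\text{so that } r_0=fr.$$
Let $W_L$ be the part of $W$ over $L$. Fix $\rho\in\Omega(T)$.

Call an almost complex structure on $W$ *admissible* if it is $\omega$-compatible, preserves $TW_L$, and equals $J_0$ outside a compact set. Compatible structures preserving $TW_L$ can be patched and interpolated: take convex combinations of their metrics and apply polar decomposition. The result preserves $TW_L$, because $TW_L$ and its $\omega$-complement are orthogonal for all these metrics.

Put $I=[0,1]$ in the chord case and $I=\mathbb R/\mathbb Z$ in the orbit case. A *$\rho$-curve* for $J$ is a $J$-holomorphic map
$$u:\mathbb R\times I\to W\setminus W_L$$
that is positively asymptotic at $+\infty$, and negatively asymptotic at $-\infty$, to $\lambda_0$-trajectories in $\rho$. In the chord case its two boundary lines lie over $\Lambda$ and $\Lambda'$.

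**Lemma 2.** *Every admissible $J$ has a $\rho$-curve.*

This is the usual continuation argument (compare [Mo, HMS, AP]), reduced to the one case we need.

*Proof.* Suppose $J$ has none. Join $J_0$ to $J_1=J$ by admissible structures $J_\sigma$. Consider pairs $(\sigma,u)$, where $u$ is a $\rho$-curve for $J_\sigma$ modulo translations of the domain.

*Regularity.* The structure $J_0$ is regular by assumption, and $J_1$ is regular vacuously. Every $\rho$-curve meets the open set $\{1<r_0<2\}\setminus W_L$. After a generic perturbation of the path in this set, fixing its endpoints, the pairs of Fredholm index $k$ form a manifold of dimension $k+1$.

For cylinders, this holds because a simply covered end makes $u$ somewhere injective [We, Lecture 7]. For strips, we let the perturbation also depend on the coordinate in $I$ and use the argument of [FHS, §§4–5]. It applies because no nonzero translation of the domain preserves $u$.

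*Compactness.* Stokes' theorem bounds the Hofer energy uniformly. If the gradients of a sequence of $\rho$-curves blow up, rescaling gives a nonconstant finite-energy plane or half-plane $v$. By exactness its puncture is not removable.

By [Ho, Ab1], which need no nondegeneracy for this, the images in $Y$ of some sequence of large circles or half-circles converge. The limit is a closed $\lambda_0$-orbit, or a $\lambda_0$-chord with both ends on the same Legendrian. In particular $v$ is not contained in $W_L$, since closed orbits in $L$ are not contractible in $L$. By (H), $v$ meets $W_L$. Positivity of intersections then makes the approximating curves meet $W_L$, a contradiction.

So gradients are bounded, and only breaking can occur. A break occurs along a trajectory that is a uniform limit of paths or loops in $\rho$. It is not in $L$: in the orbit case by property 2, and in the chord case because it starts on $\Lambda$. It therefore lies in $\rho$ and is nondegenerate.

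Thus a subsequence converges to a chain of strips or cylinders [BEHWZ, Ab2]. One piece is $J_\sigma$-holomorphic, and the others are nontrivial $J_0$-curves. All pieces miss $W_L$, again by positivity of intersections.

*Counting.* The $J_\sigma$-piece has index at least $-1$, and each other piece has index at least $1$. Hence there are finitely many pairs of index $-1$. Counting them modulo 2 defines a map $K:C_\rho\to C_\rho$.

The pairs of index $0$ form a 1-manifold. Its boundary at $\sigma=0$ consists of the trivial curves over the generators, and it has no boundary at $\sigma=1$. By the standard gluing theorem for regular curves, its ends correspond bijectively to two-piece chains with indices $-1$ and $1$. Therefore
$$\mathrm{id}=dK+Kd,$$
contradicting $H(C_\rho,d)\ne0$. ∎

Fix a $d\lambda$-compatible complex structure $j$ on $\xi$. Give $Y$ the metric that equals $d\lambda(\cdot,j\cdot)$ on $\xi$ and has $R=R_\lambda$ as a unit normal to $\xi$.

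The principle that small $d\lambda$-energy detects Reeb trajectories goes back to Hofer [Ho]; see [CGH] for its use with degenerate forms. The next lemma implements it with only Stokes' theorem and the coarea formula.

**Lemma 3.** *Let $\delta>0$ and $b=(1+2\delta)\max f$. The class $\rho$ contains a curve $\gamma:[0,T_\delta]\to M$ with*
$$\lambda(\dot\gamma)=1,\qquad T_\delta\le bT,\qquad \int_0^{T_\delta}|\dot\gamma-R|^2\,d\tau\le\delta\, bT .$$

*Proof.* Use $r$ to identify $W$ with $(0,\infty)\times Y$, so that $\omega=dr\wedge\lambda+r\,d\lambda$. Note that $\{r\le1+\delta\}\subset\{r_0<b\}$. Choose an admissible $J$ that equals $J_0$ on $\{r_0\ge b\}$ and satisfies
$$J\partial_r=\delta^{-2}R,\qquad J|_\xi=j\qquad\text{on }\{1\le r\le1+\delta\}.$$
This is possible because $TW_L$ is spanned by $\partial_r$ and $R$. Let $u$ be a $\rho$-curve for $J$.

For a regular value $b'>b$ of $r_0\circ u$, Stokes' theorem gives
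$$\int_{\{r_0\circ u\le b'\}}u^*\omega=b'\int_{\{r_0\circ u=b'\}}u^*\lambda_0\le b'T.$$
The equality holds because $\Theta$ vanishes over the Legendrians and $r_0\to0$ at the negative end. The inequality holds because $u^*d\lambda_0\ge0$ where $J=J_0$, and the positive end has action at most $T$. Letting $b'\downarrow b$, we obtain
$$\int_{\{r\circ u\le1+\delta\}}u^*\omega\le bT.\tag{1}$$

For almost every $c\in(1,1+\delta)$, the level $\Gamma_c=\{r\circ u=c\}$ is a compact 1-manifold transverse to the boundary of the domain. Orient it as the boundary of the sublevel set. Since $\lambda\circ J=\delta^{-2}dr$, the form $u^*\lambda$ is positive on $\Gamma_c$. Parametrize $\Gamma_c$ by $d\tau=u^*\lambda$. Stokes' theorem and (1) give
$$c\int_{\Gamma_c}d\tau\le bT.\tag{2}$$

The velocity of $u|_{\Gamma_c}$ is $e=R+\nu$, with $\nu\in\xi$. The vector
$$n=-\delta^{-2}Je=\partial_r-\delta^{-2}j\nu$$
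is also tangent to $u$. It satisfies $dr(n)=1$ and $\omega(n,e)=1+c\,\delta^{-2}|\nu|^2$. The coarea formula and (1) therefore give
$$\int_1^{1+\delta}\!\int_{\Gamma_c}\big(1+c\,\delta^{-2}|\nu|^2\big)\,d\tau\,dc\le bT.$$
So some regular level satisfies $\int_{\Gamma_c}|\nu|^2d\tau\le\delta\,bT$.

This level is homologous to $\{0\}\times I$ relative to the boundary. One of its components is therefore an arc crossing the strip, or a circle going once around the cylinder, with the orientation of $\{0\}\times I$. Let $\gamma$ be its image in $M$. It lies in $\rho$, and (2) bounds its duration. ∎

*Proof of Theorem A.* Let $\delta\to0$ in Lemma 3. By the Arzelà–Ascoli theorem, a subsequence of the curves converges uniformly to a solution of $\dot\gamma=R$ of duration $T_*\le T\max f$.

In the chord case, the limit joins $\Lambda$ to $\Lambda'$. It misses the invariant set $L$, so it belongs to $\rho$.

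In the orbit case, we first check that $T_*>0$. Short loops satisfy $|\int_\gamma\lambda|\le C\,\mathrm{length}(\gamma)^2$, as one sees by subtracting a constant form in a chart. If $T_\delta\to0$, Cauchy–Schwarz would give
$$T_\delta\le C\,T_\delta\int|\dot\gamma|^2d\tau\le C\,T_\delta\,(T_\delta+\delta\,bT),$$
which is impossible. So the limit is a closed Reeb orbit. By property 2 it is not in $L$. It therefore lies in $M$ and belongs to $\rho$.

In both cases $N(T\max f)\ge\#\Omega(T)$. Lemma 1 gives $h(\lambda)\ge a/\max f$. ∎

## 4. Proof of Theorem B, without holomorphic curves

### 4.1 A lemma in the jet space

Let $J^1S^1=S^1\times\mathbb R^2$, with coordinates $(q,p,z)$ and contact form $dz-p\,dq$. The Hamiltonian of a contact vector field is the value of this form on it.

**Lemma 4.** *Let $\Lambda_0\subset J^1S^1$ be Legendrian isotopic to the zero section. Let $g_t$ be the contact flow of a Hamiltonian $H\ge m>0$ that equals $m$ outside a compact set. For each $T>0$ there is a continuous function $c:[0,T]\to\mathbb R$ such that*
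$$c(T)\ge c(0)+mT$$
*and $g_t(\Lambda_0)$ meets the line $\{q=0,\ z=c(t)\}$ for every $t$.*

The ideas are known. Persistence of generating functions is due to Chaperon and Chekanov [Cha, Che]. Monotonicity of Viterbo's minimax values [Vi] under positive isotopies appears in [Bh, CFP, CN], and related chord estimates appear in [EP]. We give a full proof.

*Proof.* Say that a smooth function $F(q,\eta)$ on $S^1\times\mathbb R^N$ *generates* a Legendrian $\Lambda$ if:

* (a) $F$ differs from a nondegenerate quadratic form in $\eta$ by a bounded function;
* (b) the map $F_\eta:S^1\times\mathbb R^N\to\mathbb R^N$ is proper;
* (c) $(q,F_q,F)\in\Lambda$ wherever $F_\eta=0$.

The zero section is generated by $F=0$, with $N=0$.

*Step 1: one small contactomorphism.* Let $g(q,p,z)=(Q,P,Z)$ be a contactomorphism that is a translation in $z$ outside a fixed compact set. Suppose $g$ is sufficiently $C^1$-close to the identity. Put
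$$v=Q-q\in\mathbb R,\qquad w=z+pv.$$
Then $(Q,p,w)$ are global coordinates, because they are $C^1$-close to $(q,p,z)$ and equal to them outside a compact set.

Write $Z=G(Q,p,w)$. The function $G-w$ is bounded. If $\kappa>0$ is the conformal factor of $g$, then
$$dG-P\,dQ=\kappa\,(dz-p\,dq)=\kappa\,(dw-v\,dp-p\,dQ).$$
Hence $G_w=\kappa$, $G_p=-\kappa v$ and $G_Q=P-\kappa p$.

Suppose $F$ generates $\Lambda$. Define a function with fibre variables $(\eta,x,p)$ by
$$F^g(Q;\eta,x,p)=G\big(Q,\;p,\;F(Q-x,\eta)+px\big).\tag{3}$$
Its derivatives are
$$F^g_\eta=\kappa F_\eta,\qquad F^g_x=\kappa(p-F_q),\qquad F^g_p=\kappa(x-v),\qquad F^g_Q=P+\kappa(F_q-p).$$

We check that $F^g$ generates $g(\Lambda)$.

* Property (a) holds after adding $px$ to the quadratic form.
* For (b), note that $v$ and $1/\kappa$ are bounded. A bound on the first three derivatives bounds $\eta$, hence $F_q$, hence $p$. It also bounds $x$.
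* For (c), suppose the first three derivatives vanish. Then $x=v$, so $Q-x=q$. Also $F_\eta=0$, $p=F_q$ and $z=w-pv=F$. Thus $(q,p,z)\in\Lambda$, and $(Q,F^g_Q,F^g)=(Q,P,Z)\in g(\Lambda)$.

Extend a Legendrian isotopy from the zero section to $\Lambda_0$ to a compactly supported contact isotopy, and cut it into small steps. This gives a function $F$ generating $\Lambda_0$.

*Step 2: positivity.* For small $\tau\ge0$, let $G^\tau$ be the function associated with $g_\tau$. Then $G^0=w$.

Fix $(Q,p,w)$ and vary $\tau$. The source point moves on the Legendrian line $z=w+p(q-Q)$, with $p$ constant. So the contact form takes the value $H$ on the velocity of its image $(Q,P,G^\tau)$. As $Q$ is fixed, this says
$$\partial_\tau G^\tau=H(Q,P,G^\tau).$$
In particular $G^\tau\ge w+m\tau$.

Fix a large integer $k$. For $t\in[0,T]$, let $F^t$ be obtained from $F$ by applying (3) $k$ times with $g=g_{t/k}$. It generates $g_t(\Lambda_0)$, with a quadratic form independent of $t$. Induction on the number of steps gives
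$$F^t\ge F^0+mt.\tag{4}$$
Since $\partial_\tau G^\tau$ and $G^\tau_w$ are uniformly bounded, we also have $\sup|F^t-F^{t'}|\le C|t-t'|$.

*Step 3: minimax.* Split the fibre as $E^-\oplus E^+$, the negative and positive spaces of the quadratic form. Put
$$c(t)=\inf_\gamma\ \sup_{y\in E^-}F^t(0,\gamma(y)).$$
Here $\gamma:E^-\to E^-\oplus E^+$ ranges over continuous maps equal to the inclusion outside a compact set. Each such map meets $E^+$, because its projection to $E^-$ has degree one. So $c(t)$ is finite by (a).

Property (b) gives the Palais–Smale condition for $F^t(0,\cdot)$. Hence $c(t)$ is a critical value: otherwise the negative gradient flow, cut off below $c(t)-1$, would push a nearly optimal $\gamma$ below $c(t)$. By (c), $g_t(\Lambda_0)$ meets $\{q=0,\ z=c(t)\}$. Step 2 shows that $c$ is continuous, and (4) gives $c(T)\ge c(0)+mT$. ∎

### 4.2 The knot

We may assume $Y$ is connected. We use two topological results.

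* **Open books** [Gi; CH, Theorem 1.1]. The structure $\xi$ is supported by an open book with connected binding $B$ and pseudo-Anosov monodromy. Contact structures supported by the same open book are isotopic. This is also the starting point in [AP].
* **Intersection growth** (Thurston; see [FLP, Exposés 11–12]). Let $\psi$ be a pseudo-Anosov mapping class with stretch factor $\mu>1$, and let $\Lambda$ be an essential nonperipheral simple closed curve. Then the geometric intersection numbers satisfy $\frac1n\log i(\Lambda,\psi^{-n}\Lambda)\to\log\mu$.

Put $M=Y\setminus B$. Let $\theta:M\to\mathbb R/\mathbb Z$ be the fibration and $\Sigma=\theta^{-1}(0)$ the open page. It has positive genus, so it contains a nonseparating simple closed curve $\Lambda$.

After an isotopy, we may assume that $\xi=\ker\alpha$, where
$$\alpha\text{ realizes }B,\qquad d\theta(R_\alpha)\ge1\text{ on }M,\qquad \Lambda\text{ is Legendrian}.\tag{5}$$

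To see this, use the Thurston–Winkelnkemper construction [Ge, §4.4]. It starts from any primitive $\beta_0$ of an area form on the compact page, standard near the boundary. It produces a supported form $\alpha$ restricting to $\beta_0$ on that page. Since $\Lambda$ is nonseparating, every 1-form on $\Lambda$ extends to a closed form supported in the interior of the page. Adding such a form to $\beta_0$ makes it vanish on $T\Lambda$.

Near $B$, take $\alpha=(C-r^2)\,d\varphi+r^2d\theta$, where $\varphi$ runs along $B$ and $r$ is the radial coordinate. There $d\theta(R_\alpha)=1/C$. So the positive function $d\theta(R_\alpha)$ is bounded away from zero on $M$, and rescaling $\alpha$ gives (5).

We will show that every $\lambda=f\alpha$ realizing $B$ satisfies
$$h(\lambda)\ge\frac{\log\mu}{\max f}.\tag{6}$$
Counting chords by intersection numbers follows [A2]. Passing to a cover to reach a jet space is a device used in [CFP, CN].

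### 4.3 The chords

*The cover.* On the infinite cyclic cover of $M$, the function $\theta$ is real-valued. By (5), each orbit of $R_\alpha$ crosses each level of $\theta$ exactly once. Flowing from $\{\theta=0\}$ identifies this cover with $\mathbb R_s\times\Sigma$, where
$$\alpha=ds+\beta,\qquad\beta=\alpha|_\Sigma.$$
Let $\psi$ be the first return map to $\Sigma$. It represents the monodromy, up to inversion. Fix $n\ge1$. The lift of $\Lambda$ to $\{\theta=n\}$ is a graph over $\psi^{-n}\Lambda$, and by (5) its height satisfies $0<s\le n$.

Let $A\to\Sigma$ be the annular cover associated with $\Lambda$. Then $X=\mathbb R\times A$ covers $M$. Let $\Lambda_0\subset\{0\}\times A$ be the closed lift of $\Lambda$.

The preimage of $\psi^{-n}\Lambda$ in $A$ has at least $i(\Lambda,\psi^{-n}\Lambda)$ components $\ell$ such that
$$(A,\ell)\cong(S^1\times\mathbb R,\ \{0\}\times\mathbb R).$$
Indeed, take geodesic representatives in a complete hyperbolic metric on $\Sigma$. Each intersection point gives a distinct lifted geodesic that crosses the core of $A$ once and joins its two ends. An ambient isotopy from the geodesic representative to $\psi^{-n}\Lambda$ lifts to $A$.

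Over each such $\ell$ lies a component $\hat\ell$ of the preimage of $\Lambda$ in $X$. It is a Legendrian graph with $0<s\le n$.

The Reeb flow of $\lambda$ preserves $M$, so it lifts to a complete flow $\phi^t$ on $X$. Put $m=1/\max f$ and $T=n/m$.

**Claim.** *For each such $\ell$, there is a $t\in(0,T]$ with $\phi^t(\Lambda_0)\cap\hat\ell\neq\emptyset$.*

*Proof.* Choose coordinates $(q,y)$ on $A$ with $\ell=\{q=0\}$ and $d\beta=D\,dq\wedge dy$, where $D>0$. Put $p=\int_0^yD\,dy$. Then $\beta+p\,dq$ is closed. After adding a constant to $p$ it is exact, say equal to $dS$.

With $z=s+S$, the map $(q,p,z)$ embeds $X$ as an open subset of $J^1S^1$, and $\alpha=dz-p\,dq$. Since $\hat\ell$ is Legendrian and $q=0$ on it, $z$ is constant on it. Thus
$$\hat\ell=X\cap\{q=0,\ z=z_*\}$$
for some $z_*$. The height bound on $\hat\ell$ shows that
$$0<z_*-z\le n\quad\text{at every point of }\Lambda_0\cap\{q=0\}.\tag{7}$$

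The knot $\Lambda_0$ is Legendrian isotopic to the zero section. Indeed, its projection to the $(q,p)$-cylinder is an embedded essential circle with $\oint p\,dq=0$. Isotope this circle to $\{p=0\}$ through embedded circles. Translate each one in $p$ so that $\oint p\,dq=0$, and take Legendrian lifts.

The flow $\phi^t$ has Hamiltonian $\alpha(R_\lambda)=1/f\ge m$. Choose a cutoff $\chi:X\to[0,1]$ with compact support, equal to $1$ near $\bigcup_{0\le t\le T}\phi^t(\Lambda_0)$. The Hamiltonian
$$H=\chi/f+(1-\chi)m$$
extends by $m$ to $J^1S^1$. Its flow agrees with $\phi^t$ on $\Lambda_0$ for $0\le t\le T$.

Apply Lemma 4. By (7),
$$c(0)<z_*\le c(0)+n\le c(T).$$
So $c(t)=z_*$ for some $t\in(0,T]$. At that time $\phi^t(\Lambda_0)\subset X$ meets $\hat\ell$. ∎

*Proof of Theorem B.* Project the orbit segments given by the Claim to $M$. They are $\lambda$-chords from $\Lambda$ to itself, of duration at most $n\max f$.

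These chords lie in distinct classes. Since $\Lambda_0\to\Lambda$ is a bijection, each path from $\Lambda$ to $\Lambda$ lifts uniquely to a path starting on $\Lambda_0$. The component of the preimage of $\Lambda$ on which that lift ends is a homotopy invariant, and different lines $\ell$ give different components. Hence
$$N(n\max f)\ge i(\Lambda,\psi^{-n}\Lambda).$$
Lemma 1 and intersection growth give (6). ∎
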